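\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{cond}{Condition}
\DeclareMathOperator\Prim{Prim}
\DeclareMathOperator\Ran{Ran}
\DeclareMathOperator\diag{diag}

\begin{document}

\title[The Fredholm criterion for transmission problems with shifts]
{A short proof of the Fredholm criterion for transmission problems with shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldare, Nazaikinskii, Savin, and Schrohe proved that a Boutet de Monvel transmission problem with shifts, associated with a topologically free action of an amenable group, is Fredholm if and only if all its trajectory symbols are invertible. We give a short direct proof of this theorem. It requires neither the spectrum of the symbol algebra nor the isomorphism and invertibility theorems for crossed products. Starting from the classical norm formula for problems without shifts, it uses only F\o lner sets, cut-off functions, and Dini's theorem.
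\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the Fredholm criterion obtained by Baldare, Nazaikinskii, Savin, and Schrohe in~\cite{BNSS}. The criterion concerns operators $\sum_\gamma D_\gamma T_\gamma$, where $\gamma$ runs over a discrete group $\Gamma$ of diffeomorphisms of a manifold $Y$, the $T_\gamma$ are shift operators, and the $D_\gamma$ are transmission problems along the translates of a compact hypersurface. These translates may accumulate. Nonlocal boundary value problems in a domain not preserved by $\Gamma$ lead to such operators. If $\Gamma$ is amenable and acts topologically freely on the spectrum of the symbol algebra, then the Fredholm property is equivalent to the invertibility of every trajectory symbol.

Criteria of this kind go back to Antonevich and Lebedev (see~\cite{Leb,Ant,AL}), and the proof in~\cite{BNSS} follows their scheme. One places the symbol algebra in a short exact sequence, finds its primitive ideals, and computes the non-Hausdorff Jacobson topology. Then one applies two theorems from~\cite{AL}. The first identifies the algebra of operators with shifts, taken modulo compact operators, with a crossed product. The second says that trajectory representations detect invertibility in this crossed product. An isomorphism theorem is also the basis of the recent criterion for isometric partial actions in~\cite{ESS}.

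The second theorem is delicate, because no common bound is imposed on the inverses of the trajectory symbols. Such a bound is a hypothesis in the basic form of Karlovich's local-trajectory method~\cite{Kar}. For amenable groupoids, Exel~\cite{Exel} and Nistor and Prudhon~\cite{NP} dispense with it by means of the generalized Effros--Hahn conjecture, proved in~\cite{IW}. The corresponding question for limit operators was settled by Lindner and Seidel~\cite{LS}.

We replace both theorems, and the computation of the spectrum, by three elementary arguments.
\begin{itemize}
\item Averaging over F\o lner sets bounds the norm modulo compact operators by the norms of the trajectory symbols.
\item Cut-off functions on $Y$ give the opposite inequality.
\item If the inverses of the trajectory symbols were not uniformly bounded, then there would be operators \emph{without shifts} whose symbols decrease to zero pointwise but not uniformly. This contradicts Dini's theorem.
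\end{itemize}
The first two arguments adapt known ideas. The first is the usual proof that full and reduced crossed products by amenable groups coincide (see~\cite[Chapter~4]{BO}). The second is the localization that underlies the isomorphism theorems in~\cite{AL,AS}; here it can be carried out with functions on the base manifold. The third argument begins, as does that of~\cite{Exel}, with a null vector in a GNS representation. We have not met its remaining steps in the literature.

The paper is organized as follows. Section~\ref{sec2} recalls the calculus without shifts. Section~\ref{sec3} introduces trajectory symbols and states the theorem, which contains Theorems~1 and~2 of~\cite{BNSS}. The proofs occupy Section~\ref{sec4}, and the textbook facts on $C^*$-algebras that they use are listed in the appendix. We take the definitions from~\cite{BNSS}, but none of the results proved there. The extension to certain actions that are not topologically free, given in~\cite[Section~6]{BNSS}, is not considered.

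\section{Transmission Problems without Shifts}\label{sec2}

\subsection*{Manifolds and operators.}
Let $Y$ be a smooth Riemannian manifold without boundary, possibly noncompact. We assume that $\dim Y\ge2$; the degenerate case $\dim Y=1$ is settled in Remark~\ref{rem-dim1}. Let $\Gamma$ be a finitely generated discrete group of diffeomorphisms of $Y$, not necessarily isometric, and let $Z\subset Y$ be a compact hypersurface without boundary.

\begin{cond}\label{cond1}
Translates of connected components of $Z$ by elements of $\Gamma$ are equal whenever they meet.
\end{cond}

This condition is assumed throughout. Denote by $X$ the disjoint union of the distinct translates, and by $X_j\subset X$ the compact manifold $\bigcup_{|\gamma|\le j}\gamma(Z)$, where $|\gamma|$ is the word length. The natural map $X\to Y$ is an equivariant injective immersion. We fix $N\ge1$ and set
$$
\mathcal H=\bigl(L^2(Y)\oplus L^2(X)\bigr)\otimes\mathbb C^N.
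$$
The class of a bounded operator $A$ on $\mathcal H$ in the Calkin algebra is written $[A]$.

Let $\Psi$ be the $*$-algebra of $N\times N$ matrices over the algebra $\Psi(Y,X)$ of~\cite{BNSS}. Its elements are the operators
\begin{equation}\label{eq-A}
A=\lambda+A_0,
\end{equation}
where $\lambda$ is a constant matrix and $A_0$ is a Boutet de Monvel transmission problem of order and type zero for one of the pairs $(Y,X_j)$; see~\cite{BdM} and~\cite[Section~3.1]{RS}. The operator $A_0$ has compactly supported kernel and is extended by zero to $L^2(X\setminus X_j)$. Its pseudodifferential part is required to have the transmission property along all of $X$. The norm closure of $\Psi$ is denoted by $\mathcal A$.

\subsection*{Symbols.}
Let $Y_j$ be the manifold $Y$ cut along $X_j$, and let $S^*Y_\infty$ be the inverse limit of the cosphere bundles $S^*Y_j$. We set
$$
\Omega_0=S^*Y_\infty\cup\{\infty\},\qquad \Omega=\Omega_0\sqcup S^*X.
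$$
Here $\Omega_0$ is the one-point compactification, and the point $\infty$ is omitted if both $Y$ and $X$ are compact. Each $m\in\Omega$ defines a unital $*$-representation $\sigma_m$ of $\Psi$ on a Hilbert space $H_m$:
\begin{itemize}
\item for $m\in S^*Y_\infty$ it is the interior symbol at $m$, and $H_m=\mathbb C^N$;
\item for $m=\infty$ it is $\sigma_\infty(A)=\lambda$, and $H_m=\mathbb C^N$;
\item for $m\in S^*X$ it is the boundary symbol at $m$, and $H_m\simeq(L^2(\mathbb R)\oplus\mathbb C)\otimes\mathbb C^N$.
\end{itemize}
The following properties of an operator~\eqref{eq-A} are read off from the definition of the symbols.
\begin{enumerate}
\item[(a)] The function $m\mapsto\|\sigma_m(A)\|$ is continuous on $\Omega_0$ and on $S^*X$.
\item[(b)] If $m=(y,\xi')\in S^*X$ lies outside $S^*X_j$, then $\sigma_m(A)=\diag(a,\lambda)$, where $a$ is the multiplication by the interior symbol at $(y,\xi',\xi_n)$, viewed as a function of the conormal variable $\xi_n\in\mathbb R$. In particular, $\|\sigma_m(A)\|\le\max_{m'\in\Omega_0}\|\sigma_{m'}(A)\|$.
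\item[(c)] The multiplication by $(\varphi_0,\varphi_1)\in C_c^\infty(Y)\oplus C_c^\infty(X)$ belongs to $\Psi$. Over a point $y$, its interior symbol is $\varphi_0(y)$ and its boundary symbol is $\diag(\varphi_0(y),\varphi_1(y))$. Its symbol at $\infty$ is zero.
\end{enumerate}

\subsection*{The norm formula.}
Our one analytic input is the following classical theorem~\cite[Section~2.3.4.4, Theorem~1]{RS}; see also~\cite[Section~1.2]{MNS}. \emph{For a Boutet de Monvel operator of order and type zero, acting in sections of vector bundles on a compact manifold with boundary, the norm modulo compact operators is the larger of the supremum norms of its interior and boundary symbols.} It applies to transmission problems on closed manifolds, since folding a tubular neighborhood of the hypersurface turns them into matrix Boutet de Monvel operators there~\cite[Section~3.1]{RS}. In our setting it gives
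\begin{equation}\label{eq-norm}
\|[A]\|=\sup_{m\in\Omega}\|\sigma_m(A)\|.
\end{equation}
Indeed, the operator~\eqref{eq-A} is the direct sum of a transmission problem for $(Y,X_j)$ and the matrix $\lambda$ acting on $L^2(X\setminus X_j)\otimes\mathbb C^N$. The first summand equals $\lambda$ outside a compact set, so it can be transplanted to a closed manifold. Hence $\|[A]\|$ is the supremum over $\Omega_0\sqcup S^*X_j$, and by~(b) the remaining points do not increase it.

By continuity, the $\sigma_m$ extend to $\mathcal A$, and~(a) and~\eqref{eq-norm} remain valid there. We apply homomorphisms to matrices entrywise. Since $N$ is arbitrary, everything above also holds for square matrices over $\Psi$.

\section{Transmission Problems with Shifts}\label{sec3}

\subsection*{Trajectory symbols.}
Let $T_\gamma$ be the unitary operator on $\mathcal H$ that takes $u$ to $u\circ\gamma^{-1}$ multiplied by the square root of the Jacobian, on $Y$ and on $X$ separately. The maps $\alpha_\gamma(A)=T_\gamma AT_\gamma^{-1}$ are automorphisms of $\Psi$ and of $\mathcal A$. Let $\mathcal A_\Gamma=\mathcal A\rtimes\Gamma$ be the maximal crossed product. The sums
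\begin{equation}\label{eq-D}
D=\sum_{\gamma\in E}D_\gamma T_\gamma,\qquad D_\gamma\in\Psi,\quad E\subset\Gamma\text{ finite},
\end{equation}
are dense in it; we put $D_\gamma=0$ for $\gamma\notin E$. Every $D\in\mathcal A_\Gamma$ acts on $\mathcal H$, and $[D]$ denotes the class of this operator in the Calkin algebra.

The \emph{trajectory symbol} at $m\in\Omega$ is the representation $\tau_m$ of $\mathcal A_\Gamma$ on $l^2(\Gamma,H_m)$ given by
\begin{equation}\label{eq-tau}
(\tau_m(D)w)(g)=\sum_\gamma\sigma_m(\alpha_g(D_\gamma))\,w(g\gamma).
\end{equation}
Here $\sigma_m(\alpha_g(D_\gamma))$ is the symbol of $D_\gamma$ at $g^{-1}m$, transported to the point $m$. Thus~\eqref{eq-tau} is the interior trajectory symbol of~\cite{BNSS} for $m\in\Omega_0$ and the boundary trajectory symbol for $m\in S^*X$. We write $\tau=\bigoplus_{m\in\Omega}\tau_m$. For $A\in\mathcal A$ we have $\tau_m(A)=\bigoplus_g\sigma_m(\alpha_g(A))$, and so~\eqref{eq-norm} gives
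\begin{equation}\label{eq-tauA}
\|\tau(A)\|=\|[A]\|,\qquad A\in\mathcal A.
\end{equation}

\subsection*{Ellipticity and the Fredholm property.}
A \emph{triple} $(D,P_1,P_2)$ consists of elements of $\mathcal A_\Gamma$ with $P_1^2=P_1$, $P_2^2=P_2$, and $D=P_2DP_1$. The $P_i$ need not be self-adjoint. The triple defines an operator
\begin{equation}\label{eq-op}
D\colon P_1\mathcal H\longrightarrow P_2\mathcal H.
\end{equation}
In~\cite{BNSS} the $P_i$ are built from functions and shifts only, which is a special case.

\begin{definition}
A triple is \emph{elliptic} if $\tau(RD)=\tau(P_1)$ and $\tau(DR)=\tau(P_2)$ for some $R=P_1RP_2\in\mathcal A_\Gamma$. It is \emph{trajectory elliptic} if
$$
\tau_m(D)\colon\Ran\tau_m(P_1)\longrightarrow\Ran\tau_m(P_2)
$$
is invertible for every $m\in\Omega$.
\end{definition}

We use topological freeness only in the following geometric form.

\begin{cond}\label{cond2}
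No element $\gamma\ne e$ of $\Gamma$ is the identity on a nonempty open subset of $Y$ or of $X$.
\end{cond}

\begin{theorem}\label{th1}
Let $\Gamma$ be amenable, and let Condition~\ref{cond2} hold. Then the following properties of a triple $(D,P_1,P_2)$ are equivalent:
\begin{enumerate}
\item[1)] it is elliptic;
\item[2)] it is trajectory elliptic;
\item[3)] the operator~\eqref{eq-op} is Fredholm.
\end{enumerate}
\end{theorem}

\begin{example}
Let $Z$ be the unit sphere in $Y=\mathbb R^d$, and let $\Gamma=\mathbb Z$ act by $x\mapsto q^kx$, $0<q<1$. Condition~\ref{cond2} holds, since a nontrivial dilation fixes only the origin. Taking for $P_1=P_2$ the characteristic function of the unit ball in $Y$ and of $Z$ in $X$, one recovers the criterion for boundary value problems with dilations in~\cite[Section~4]{BNSS}.
\end{example}

\subsection*{Topologically free actions.}
An action is \emph{topologically free} if the union of the fixed point sets of finitely many elements $\gamma\ne e$ never has interior points. This hypothesis is imposed in~\cite[Theorem~2]{BNSS} on the space $\Prim\Sigma$ of primitive ideals of $\Sigma=\{[A]\mid A\in\mathcal A\}$, where $N=1$. In~\cite[Theorem~1]{BNSS} it is imposed on the space
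$$
\mathfrak Y_X=S^\vee Y^+_\infty\sqcup S^*X.
$$
Here $S^\vee Y_\infty^+$ is the quotient of $\Omega_0$ in which points with equal $\sigma_m$ are identified. A set $U_0\sqcup U_1\subset\mathfrak Y_X$ is closed if $U_0$ and $U_1$ are closed and $U_0$ contains every point $(y,\xi',\xi_n)$ with $(y,\xi')\in U_1$.

\begin{prop}\label{prop-free}
If $\Gamma$ acts topologically freely on $\mathfrak Y_X$ or on $\Prim\Sigma$, then Condition~\ref{cond2} holds.
\end{prop}

Thus Theorem~\ref{th1} contains both of these theorems.

\section{Proofs of the Main Results}\label{sec4}

\subsection*{Finite sections.}
For a sum~\eqref{eq-D} and a finite set $F\subset\Gamma$, consider the transmission problem without shifts given by the matrix
$$
D^F=\bigl(\alpha_g(D_{g^{-1}h})\bigr)_{g,h\in F}.
$$
By~\eqref{eq-tau}, $\sigma_m(D^F)$ is the compression of $\tau_m(D)$ to $l^2(F,H_m)$. Moreover, $\alpha_t(D^F)$ is $D^{tF}$ with relabeled indices. Therefore
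\begin{equation}\label{eq-sections}
\|\tau_m(D)\|=\sup_F\|\sigma_m(D^F)\|,\qquad
\|\tau_m(D^F)\|=\sup_{t\in\Gamma}\|\sigma_m(D^{tF})\|\le\|\tau_m(D)\|.
\end{equation}
For $\Lambda\subset\Omega$ we set
$$
I_\Lambda=\{A\in\mathcal A\mid \tau_m(A)=0\text{ for all }m\in\Lambda\}.
$$
This is a closed ideal in $\mathcal A$. It is $\Gamma$-invariant, because $\tau_m(\alpha_\gamma(A))$ is conjugate to $\tau_m(A)$.

\begin{lemma}\label{lem-upper}
Let $\Gamma$ be amenable, and let $\rho$ be a unital representation of $\mathcal A_\Gamma$ that vanishes on $I_\Lambda$. Then
$$
\|\rho(D)\|\le\sup_{m\in\Lambda}\|\tau_m(D)\|\qquad\text{for all }D\in\mathcal A_\Gamma.
$$
In particular, $\|[D]\|\le\|\tau(D)\|$.
\end{lemma}

\begin{proof}
It suffices to treat sums~\eqref{eq-D}. The restriction of $\rho$ to $\mathcal A$ factors through that of $\bigoplus_{m\in\Lambda}\tau_m$. Together with~\eqref{eq-sections}, this gives
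$$
\|\rho(D^F)\|\le\sup_{m\in\Lambda}\|\tau_m(D^F)\|\le\sup_{m\in\Lambda}\|\tau_m(D)\|.
$$
The map $Vu=|F|^{-1/2}(\rho(T_g)u)_{g\in F}$ is an isometry, and
$$
V^*\rho(D^F)V=\frac1{|F|}\sum_{g,h\in F}\rho(D_{g^{-1}h}T_{g^{-1}h})
=\sum_{\gamma\in E}\frac{|F\gamma\cap F|}{|F|}\,\rho(D_\gamma T_\gamma).
$$
Along a F\o lner sequence the right-hand side tends to $\rho(D)$ in norm, which proves the estimate. For the last assertion, take $\Lambda=\Omega$ and compose $D\mapsto[D]$ with a faithful representation of the Calkin algebra. The result vanishes on $I_\Omega$ by~\eqref{eq-tauA}.
\end{proof}

\begin{lemma}\label{lem-lower}
If Condition~\ref{cond2} holds, then $\|\tau(D)\|\le\|[D]\|$ for all $D\in\mathcal A_\Gamma$.
\end{lemma}

\begin{proof}
Let $D$ be a sum~\eqref{eq-D} with $e\in E$, and let $F\subset\Gamma$ be finite. By~\eqref{eq-sections}, it suffices to prove that
\begin{equation}\label{eq-lower}
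\|\sigma_m(D^F)\|\le\|[D]\|\qquad\text{for all }m\in\Omega.
\end{equation}
Put $L=FEF^{-1}\setminus\{e\}$.

1. Suppose that $m$ lies over a point $y$ moved by every element of $L$. Choose $\varphi_0\in C_c^\infty(Y)$ with $0\le\varphi_0\le1$ and $\varphi_0(y)=1$ whose support is disjoint from its translates by the elements of $L$. Let $\varphi$ be the multiplication by $\varphi_0$ on $Y\sqcup X_j$ and by zero on $X\setminus X_j$. By~(c), we have $\sigma_m(\varphi)=1$ if $j$ is large enough.

Let $t\in L$. Then $\varphi T_t\varphi=0$, and at each point of $\Omega$ at least one of $\varphi$, $\alpha_t(\varphi)$ has zero symbol. Hence~\eqref{eq-norm} shows that
$$
\varphi AT_t\varphi=\varphi A\,\alpha_t(\varphi)\,T_t\quad\text{is compact for all }A\in\Psi.
$$
Consider the row $V=(T_h^{-1}\varphi)_{h\in F}\colon\mathcal H^F\to\mathcal H$. It is a contraction, since $V^*V=(\varphi T_{gh^{-1}}\varphi)_{g,h\in F}$ is diagonal with entries $\varphi^2$. The entries of $V^*DV$ are
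$$
\varphi\, T_gDT_h^{-1}\varphi=\sum_{\gamma\in E}\varphi\,\alpha_g(D_\gamma)\,T_{g\gamma h^{-1}}\,\varphi,
$$
and all terms with $\gamma\ne g^{-1}h$ are compact. Thus $[V^*DV]=[\varphi D^F\varphi]$, and
$$
\|\sigma_m(D^F)\|=\|\sigma_m(\varphi D^F\varphi)\|\le\|[V^*DV]\|\le\|[D]\|.
$$

2. By Condition~\ref{cond2}, the points moved by every element of the finite set $L$ form dense open subsets of $Y$ and of $X$. The points lying over them are dense in each $S^*Y_j$, hence in $S^*Y_\infty$, and also in $S^*X$. By~(a), inequality~\eqref{eq-lower} holds for all $m\ne\infty$.

3. If $Y$ is noncompact, then $\infty$ is a limit point of $S^*Y_\infty$. If $X$ is noncompact, then by~(b) the matrix $\sigma_\infty(D^F)$ is a direct summand of $\sigma_m(D^F)$ for some $m\in S^*X$. In either case~\eqref{eq-lower} holds at $\infty$.
\end{proof}

\subsection*{Uniform invertibility of trajectory symbols.}

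\begin{lemma}\label{lem-dini}
Let $C_1,C_2,\ldots\in\mathcal A$. If $\|\sigma_m(C_k)\|$ decreases to zero as $k\to\infty$ for every $m\in\Omega$, then $\|[C_k]\|\to0$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Dini's theorem on the compact space $\Omega_0$ gives an index $l$ with $\|\sigma_m(C_l)\|<\varepsilon$ on $\Omega_0$. Choose $A\in\Psi$ with $\|C_l-A\|<\varepsilon$. Applying~(b) to $A$, we find $j$ such that $\|\sigma_m(C_l)\|<3\varepsilon$ for all $m\in\Omega\setminus S^*X_j$. By monotonicity, the same bound holds for $C_k$ with $k\ge l$. On the compact space $S^*X_j$ it holds for large $k$, again by Dini's theorem. Now~\eqref{eq-norm} gives $\|[C_k]\|\le3\varepsilon$ for large $k$.
\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{prop-unif}
Let $\Gamma$ be amenable, and let $B\in\mathcal A_\Gamma$ be positive. If $\tau_m(B)$ is invertible for every $m\in\Omega$, then $\tau(B)$ is invertible in $\tau(\mathcal A_\Gamma)$.
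\end{prop}

\begin{proof}
We may assume that $0\le B\le1$. Then $\Omega$ is the union of the sets
$$
\Lambda_k=\{m\in\Omega\mid\|\tau_m(1-B)\|\le1-1/k\},\qquad k=1,2,\ldots
$$
Suppose that $\tau(B)$ is not invertible. Then there are a unital representation $\rho$ of $\mathcal A_\Gamma$ on a Hilbert space $H$, factoring through $\tau$, and a unit vector $v\in H$ with $\rho(B)v=0$.

1. We claim that $v$ belongs to the closed span $G_k$ of $\rho(I_{\Lambda_k})H$ for every $k$. Since $I_{\Lambda_k}$ is a $\Gamma$-invariant ideal, $G_k$ reduces $\rho$, and the subrepresentation on $G_k^\perp$ vanishes on $I_{\Lambda_k}$. By Lemma~\ref{lem-upper}, the norm of $\rho(1-B)$ on $G_k^\perp$ is at most $1-1/k$. But $\rho(1-B)$ fixes the component of $v$ in $G_k^\perp$, so this component is zero.

2. By step 1, an approximate unit of $I_{\Lambda_k}$ contains an element $A_k$ such that $\|A_k\|\le1$ and $\|\rho(A_k)v-v\|\le2^{-k-1}$. Put
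$$
C_k=A_kA_{k-1}\cdots A_1\in\mathcal A.
$$
Then $\|\rho(C_k)v-v\|\le\sum_{i\le k}\|\rho(A_i)v-v\|<1/2$. Using~\eqref{eq-tauA}, we obtain
$$
\|[C_k]\|=\|\tau(C_k)\|\ge\|\rho(C_k)v\|>1/2\qquad\text{for all }k.
$$

3. For each $m$, the sequence $\|\sigma_m(C_k)\|$ is nonincreasing, because the $A_k$ are contractions. It is eventually zero, because $m$ lies in some $\Lambda_k$, and then $\sigma_m(A_k)=0$. By Lemma~\ref{lem-dini}, $\|[C_k]\|\to0$. This contradicts step 2.
\end{proof}

\subsection*{The Fredholm criterion.}
The idempotents are handled by a standard algebraic device.

\begin{lemma}\label{lem-idem}
Let $p_1,p_2$ be idempotents in a unital $C^*$-algebra, and let $d=p_2dp_1$. An element $r=p_1rp_2$ with $rd=p_1$ and $dr=p_2$ exists if and only if
$$
b_1=d^*d+(1-p_1)^*(1-p_1)\quad\text{and}\quad b_2=dd^*+(1-p_2)(1-p_2)^*
$$
are invertible.
\end{lemma}

\begin{proof}
If $r$ exists, then $rd+(1-p_1)=1$. In a faithful unital representation this gives $\|u\|\le\|r\|\,\|du\|+\|(1-p_1)u\|$ for all vectors $u$, so $b_1$ is invertible. The identity $r^*d^*+(1-p_2)^*=1$ does the same for $b_2$.

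Conversely, set $r=p_1b_1^{-1}d^*p_2$ and $r'=p_1d^*b_2^{-1}p_2$. Since $d^*d=b_1p_1$ and $dd^*=p_2b_2$, we have $rd=p_1$ and $dr'=p_2$. Finally, $r=rdr'=r'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Form the positive elements $B_1,B_2\in\mathcal A_\Gamma$ from $D,P_1,P_2$ as in Lemma~\ref{lem-idem}. We apply that lemma in $\tau(\mathcal A_\Gamma)$, in the algebra of bounded operators on $l^2(\Gamma,H_m)$, and, together with Atkinson's theorem, in the Calkin algebra. Properties 1), 2), and 3) then take the following form:
\begin{enumerate}
\item[$1'$)] $\tau(B_1)$ and $\tau(B_2)$ are invertible in $\tau(\mathcal A_\Gamma)$;
\item[$2'$)] $\tau_m(B_1)$ and $\tau_m(B_2)$ are invertible for every $m\in\Omega$;
\item[$3'$)] $[B_1]$ and $[B_2]$ are invertible in the Calkin algebra.
\end{enumerate}
Clearly $1'$) implies $2'$), and Proposition~\ref{prop-unif} gives the converse. By Lemmas~\ref{lem-upper} and~\ref{lem-lower}, the map $\tau(D)\mapsto[D]$ is an isomorphism of $\tau(\mathcal A_\Gamma)$ onto a unital $C^*$-subalgebra of the Calkin algebra. Such a subalgebra is closed under inversion, so $1'$) is equivalent to $3'$).
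\end{proof}

\begin{remark}
The implications $1)\Leftrightarrow2)\Rightarrow3)$ use only amenability, and $3)\Rightarrow1)$ uses only Condition~\ref{cond2}. For amenable $\Gamma$, Lemma~\ref{lem-upper} with $\Lambda=\Omega$ also shows that $\ker\tau$ is the ideal generated by the compact operators in $\mathcal A$. Hence the notion of ellipticity does not change if symbols are regarded as elements of a maximal crossed product.
\end{remark}

\subsection*{Comparison of the freeness conditions.}

\begin{proof}[Proof of Proposition~\ref{prop-free}]
Let $\gamma\ne e$ be the identity on a nonempty open subset $O$ of $Y$ or of $X$. We find a nonempty open set of fixed points of $\gamma$ in each of the two spaces.

1. In $\mathfrak Y_X$, take $S^*O$ if $O$ is open in $X$. If $O$ is open in $Y$, take all points of $S^\vee Y_\infty^+$ and of $S^*X$ that lie over $O$. In both cases the complement is closed by the definition of the topology, and $\gamma$ fixes every point of the set.

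2. Take a nonzero function $\varphi\in C_c^\infty(O)$ and put $f=[\varphi]\in\Sigma$. Then $f\ne0$, and $T_\gamma\varphi=\varphi=\varphi T_\gamma$. Thus $\alpha_\gamma$ fixes $f$ and every element of $f\Sigma f$, whence
$$
f\Sigma\,\alpha_\gamma(a)\,\Sigma f=\alpha_\gamma(f\Sigma a\Sigma f)=f\Sigma a\Sigma f,\qquad a\in\Sigma.
$$
The primitive ideals $\mathfrak p$ not containing $f$ form a nonempty open set. Each of them is prime, so $a\in\mathfrak p$ if and only if $f\Sigma a\Sigma f\subset\mathfrak p$. Therefore $\alpha_\gamma(\mathfrak p)=\mathfrak p$.
\end{proof}

\begin{remark}\label{rem-dim1}
Theorems~1 and~2 of~\cite{BNSS} follow for $\dim Y=1$ as well. In this case $S^*X$ is empty. Proposition~\ref{prop-free} then yields Condition~\ref{cond2} for $Y$ alone, which is all that steps 1 and 2 in the proof of Lemma~\ref{lem-lower} require. The only other place affected is step 3 of that proof, when $Y$ is compact and $X$ is infinite. But then $\Gamma$ is infinite and $\infty$ is an isolated fixed point of $\mathfrak Y_X$. It is also one of $\Prim\Sigma$, because the projection onto $L^2(X)$ has symbol $1$ at $\infty$ and $0$ elsewhere. So this case is excluded by topological freeness.
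\end{remark}

\section{Appendix. Standard Facts on $C^*$-algebras}

We have used the following facts; see~\cite{Dix}, and~\cite{BO} for the last two.
\begin{itemize}
\item A $*$-homomorphism of $C^*$-algebras is contractive and has closed range. The same holds for its entrywise extension to matrices.
\item An element of a unital $C^*$-subalgebra that is invertible in the ambient algebra is invertible in the subalgebra.
\item If $b$ is a noninvertible positive element of a unital $C^*$-algebra, then some state vanishes at $b$. The GNS construction then gives a representation $\rho$ and a unit vector $v$ with $\rho(b)v=0$.
\item A closed ideal $I$ has an approximate unit consisting of positive contractions. In any representation $\rho$ on a Hilbert space $H$, it converges strongly to the identity on the closed span of $\rho(I)H$.
\item A primitive ideal $\mathfrak p\subset\Sigma$ is prime: $a\Sigma b\subset\mathfrak p$ implies $a\in\mathfrak p$ or $b\in\mathfrak p$. For $f\ne0$, the set $\{\mathfrak p\mid f\notin\mathfrak p\}$ is nonempty and open in $\Prim\Sigma$.
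\item Every covariant representation of $(\mathcal A,\Gamma)$ extends to the maximal crossed product $\mathcal A\rtimes\Gamma$.
\item A countable amenable group $\Gamma$ has a F\o lner sequence, that is, nonempty finite sets $F_n$ with $|F_n\gamma\cap F_n|/|F_n|\to1$ for all $\gamma\in\Gamma$.
\end{itemize}

\end{document}
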